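\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vspan}{\operatorname{span}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\title{Planes in noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every von Neumann algebra $\M$ and every $0<p<\infty$, we embed each real plane of $L_p(\M)$ isometrically into $L_p(0,1)$. The corresponding statement for complex planes holds exactly when $p\in\{2,4,6\}$, which answers a question of Hein\"avaara. The real case rests on a weak form of Connes embedding: the spectral distributions of all real linear combinations of two self-adjoint operators in a tracial von Neumann algebra can be simultaneously approximated by matrices. For three operators this is false.
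\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$ and a von Neumann algebra $\M$, write $L_p(\M)$ for Haagerup's noncommutative $L_p$-space. When $\M$ carries a faithful normal semifinite trace $\tau$, this is the usual space with (quasi-)norm
\[
\|A\|_p=\tau(|A|^p)^{1/p},
\]
and $\M=B(\ell_2)$ gives the Schatten class $\Sp_p$. For $\K=\R$ or $\C$, let $L_p(\K)$ be the space of $\K$-valued $p$-integrable functions on $(0,1)$.

We determine when all subspaces of a given dimension of the spaces $L_p(\M)$ are isometrically commutative.

\begin{thm}\label{main}
Let $0<p<\infty$, let $\M$ be any von Neumann algebra, and let $A,B\in L_p(\M)$.
\begin{enumerate}[\rm(i)]
\item The space $\vspan_\R\{A,B\}$ is linearly isometric to a subspace of $L_p(\R)$.
\item If $p\in\{2,4,6\}$, then $\vspan_\C\{A,B\}$ is complex linearly isometric to a subspace of $L_p(\C)$.
\end{enumerate}
\end{thm}

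Nothing more is true, even for $2\times2$ matrices.

\begin{thm}\label{neg}
Let $0<p<\infty$.
\begin{enumerate}[\rm(i)]
\item If $p\notin\{2,4,6\}$, there are two $2\times 2$ matrices whose complex span in $\Sp_p$ has no complex linear isometric embedding into $L_p(\C)$.
\item If $p\ne2$, the space of real symmetric $2\times2$ matrices in $\Sp_p$ has no real linear isometric embedding into $L_p(\C)$.
\end{enumerate}
\end{thm}

Thus, for $p\neq2$ and $d\ge2$, all $d$-dimensional $\K$-subspaces of all noncommutative $L_p$-spaces embed $\K$-linearly and isometrically into $L_p(\K)$ if and only if
\[
d=2,\ \K=\R,\qquad\text{or}\qquad d=2,\ \K=\C,\ p\in\{4,6\}.
\]

The problem originates with Hein\"avaara \cite{H1}, who embedded the real planes of $\Sp_3$ and $\Sp_4$, and asked whether complex planes of $\Sp_p$ embed into complex $L_p$. Theorems \ref{main}(ii) and \ref{neg}(i) settle that question for every $p$. We know of no earlier answer for any $p\ne2$. Theorem \ref{neg}(ii) is from \cite{H1} when $p\ge1$, and is included to complete the classification.

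In \cite{H2}, Hein\"avaara embedded the real planes of $\Sp_p$ for all $p>0$ by constructing the tracial joint spectral measure of two Hermitian matrices. We use that result. Since Connes' embedding problem has a negative answer \cite{JNVWY}, it does not pass to general algebras by approximating joint moments. Recently P\u{a}unescu, R\u{a}dulescu and Thom \cite{PRT} constructed the measure for two positive operators in a finite von Neumann algebra, in order to extend Stahl's theorem \cite{Stahl}. This accounts for the planes spanned by such pairs, and is the closest earlier work to Theorem \ref{main}(i). Our proof is independent of theirs.

By Theorem \ref{main}, an inequality between norms of real combinations of two elements holds in $L_p(\M)$ once it holds for functions. For $p=4,6$ the coefficients may be complex. Hanner's inequality \cite{Hanner} is an example.

\begin{cor}
For every von Neumann algebra $\M$ and all $A,B\in L_p(\M)$,
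\[
\|A+B\|_p^p+\|A-B\|_p^p\le(\|A\|_p+\|B\|_p)^p+\bigl|\|A\|_p-\|B\|_p\bigr|^p
\]
if $2\le p<\infty$, and the opposite inequality holds if $1\le p\le2$.
\end{cor}

For Schatten classes this was conjectured by Ball, Carlen and Lieb \cite{BCL}, who proved it for $p\ge4$ and $p\le4/3$, and it was settled in \cite{H1,H2}. An elementary proof for $p\ge3$ is in \cite{KM}.

Theorem \ref{main}(i) comes from an approximation theorem that has nothing to do with $p$. A \emph{tracial algebra} $(\M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. A \emph{linear matrix model} for self-adjoint $A_1,\dots,A_d\in\M$ is a sequence of tuples $(A_{1,n},\dots,A_{d,n})$ of Hermitian $N_n\times N_n$ matrices, with uniformly bounded operator norms, such that
\[
\lim_{n\to\infty}\frac1{N_n}\tr f\Bigl(\sum_i x_iA_{i,n}\Bigr)=\tau\Bigl(f\Bigl(\sum_i x_iA_i\Bigr)\Bigr)
\]
for all $x\in\R^d$ and all continuous $f:\R\to\R$.

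\begin{thm}\label{pair}
Every pair of self-adjoint elements of a tracial algebra has a linear matrix model consisting of real symmetric matrices.
\end{thm}

\begin{thm}\label{triple}
Some triple of self-adjoint elements of a tracial algebra has no linear matrix model.
\end{thm}

Approximating only the three distributions of $A$, $B$ and $A+B$ amounts to the validity of Horn's inequalities in finite von Neumann algebras, a theorem of Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT}. On the other hand, Collins and Dykema \cite{CD} showed that allowing matrix coefficients leads to a statement equivalent to Connes' problem.

The proofs occupy Section \ref{proofs}. Section \ref{discussion} records further consequences and open questions.

\section{Proofs of the main results}\label{proofs}

\subsection{Preliminaries}

Let $\mathcal C_p(\K)$ be the cone of functions on $\K^2$ of the form
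\[
x\mapsto\int|x_1w_1+x_2w_2|^p\,d\mu(w),
\]
where $\mu$ is a finite positive measure on the unit sphere of $\K^2$. The $\K$-span of $A$ and $B$ embeds isometrically into $L_p(\K)$ exactly when
\[
F_{A,B}(x):=\|x_1A+x_2B\|_p^p
\]
belongs to $\mathcal C_p(\K)$. The mass of $\mu$ is controlled by the values of the function at $(1,0)$ and $(0,1)$. By weak compactness, $\mathcal C_p(\K)$ is therefore closed under pointwise limits.

We quote four results.

\begin{enumerate}[(A)]
\item \cite[Theorem 1.3]{H2} For Hermitian matrices $A,B$ there is a positive measure $\mu_{A,B}$ on $\R^2$ such that, for all $p>0$ and $x,y\in\R$,
\[
\tr|xA+yB|^p=p(p+1)\int|xa+yb|^p\,d\mu_{A,B}(a,b).
\]
\item \cite[Theorem 3.1]{HJX} If $\M$ is $\sigma$-finite and $0<p<\infty$, then $L_p(\M)$ lies isometrically in a noncommutative $L_p$-space which is the closure of an increasing union of isometric copies of $L_p$-spaces of tracial algebras.
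\item \cite[Theorem 4.4.2]{Hor} If $\varphi$ is plurisubharmonic on $\C^2$ and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\varphi}<\infty$, then $\bar\partial v=\alpha$ has a solution with
\[
\int|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|\alpha|^2e^{-\varphi}.
\]
\item \cite{HV,LPR} Let $h(w,t,s)$ be a real homogeneous polynomial of degree $N$ with $h(1,0,0)=1$, such that $h(\cdot,t,s)$ has only real zeros for all real $t,s$. Then $h=\det(wI+tA+sB)$ for some real symmetric $N\times N$ matrices $A,B$.
\end{enumerate}

\begin{lem}\label{reduction}
Fix $p$ and $\K$. If $F_{A,B}\in\mathcal C_p(\K)$ for all bounded elements $A,B$ of tracial algebras, then the same holds for all $A,B\in L_p(\M)$ and all $\M$.
\end{lem}

\begin{proof}
The join $e$ of the left and right supports of $A$ and $B$ is $\sigma$-finite, and $A,B\in L_p(e\M e)$. A tracial algebra is dense in its $L_p$-space. So by (B), $F_{A,B}$ is a pointwise limit of functions $F_{A',B'}$ with $A',B'$ bounded elements of tracial algebras.
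\end{proof}

\subsection{Proofs of Theorems \ref{pair} and \ref{main}(i)}

Let $\HH$ be the open upper half-plane. A polynomial on $\C^2$ is \emph{stable} if it has no zeros in $\HH^2$. The plan is to approximate powers of the Fuglede--Kadison determinant of a pencil by real stable polynomials, and then to obtain matrices from (D). The use of (C) to approximate a plurisubharmonic function while keeping zeros away from a given set is a known technique; see Duval and Sibony \cite{DS}.

\begin{lem}\label{stable}
Let $u$ be plurisubharmonic on $\C^2$, with $u(\zeta)\le C+\log(1+|\zeta|)$. Suppose that $u=\Re g$ on $\HH^2$, with $g$ holomorphic there. Then for large $n$ there are stable polynomials $Q_n$, with real coefficients and degree at most $4n$, such that
\[
\frac1n\nabla\log Q_n\to\nabla g\qquad\text{locally uniformly on }\HH^2.
\]
\end{lem}

\begin{proof}
\emph{Step 1: approximation on a bidisc.} Fix a closed disc $K\subset\HH$, with centre $c$ and radius $\rho$, and put
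\[
\kappa(z,w)=\max\Bigl\{0,\ \log\frac{|z-c|}\rho,\ \log\frac{|w-c|}\rho\Bigr\}.
\]
Choose $\chi\in C_c^\infty(\HH^2)$ equal to $1$ near $K^2$. The plurisubharmonic function $\kappa$ vanishes on $K^2$, and is at least some $\eta>0$ on the support of $\bar\partial\chi$. Apply (C) with $\varphi=2n(u+\kappa)$ and $\alpha=e^{ng}\bar\partial\chi$. We obtain $v_n$ such that $P_n=\chi e^{ng}-v_n$ is entire and
\begin{equation}\label{hor}
\int|v_n|^2e^{-2n(u+\kappa)}(1+|\zeta|^2)^{-2}\le C'e^{-2n\eta},
\end{equation}
with $C'$ independent of $n$. The growth of $u+\kappa$ gives $\int|P_n|^2(1+|\zeta|)^{-4n-4}<\infty$, so $P_n$ is a polynomial of degree less than $2n$. On $K^2$ we have $|v_n|^2e^{-2n(u+\kappa)}=|1-P_ne^{-ng}|^2$. By \eqref{hor}, $P_ne^{-ng}\to1$ in $L_2(K^2)$, and hence locally uniformly in the interior of $K^2$.

\emph{Step 2: stability.} For $0<\eps<1$, the map $m(z)=(z+i\eps)/(1-i\eps z)$ sends $\HH$ onto a disc with compact closure in $\HH$. Perform Step 1 with a disc $K$ whose interior contains this closure. For large $n$,
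\[
\widetilde P_n(z,w)=(1-i\eps z)^{2n}(1-i\eps w)^{2n}P_n(m(z),m(w))
\]
is a stable polynomial of degree at most $4n$. Moreover $\frac1n\nabla\log\widetilde P_n$ converges locally uniformly on $\HH^2$ to the gradient of
\[
g(m(z),m(w))+2\log(1-i\eps z)+2\log(1-i\eps w).
\]
This gradient tends to $\nabla g$ locally uniformly as $\eps\to0$. Letting $\eps$ tend to $0$ slowly with $n$ proves the lemma, apart from the reality of the coefficients.

\emph{Step 3: reality.} Let $P$ be stable and put $P^*(\zeta)=\overline{P(\bar\zeta)}$. If $\xi+i\nu\in\HH^2$ with $\xi,\nu$ real, then $\lambda\mapsto P(\xi+\lambda\nu)$ has no zeros in $\HH$. Factoring it gives $|P(\xi-i\nu)|\le|P(\xi+i\nu)|$. Thus $|P^*|\le|P|$ on $\HH^2$.

Multiply $P$ by a unimodular constant so that $(P^*/P)(i,i)\ge0$. Then $Q=P+P^*$ has real coefficients. The real part of $Q/P$ is nonnegative on $\HH^2$ and positive at $(i,i)$, so it is positive throughout. Hence $Q$ is stable and $|\Im\log(Q/P)|<\pi/2$. The gradient of $\log(Q/P)$ is then bounded on each compact subset of $\HH^2$, independently of $P$. Replacing $\widetilde P_n$ by the corresponding $Q_n$ does not change the limit.
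\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Call the two elements $A$ and $B$. After an affine change of $A$, we may assume $0\le A\le1$. Put
\[
T(z,w)=B+zA+w(1-A),\qquad u=\lim_{\delta\downarrow0}\tfrac12\tau(\log(T^*T+\delta)).
\]
Thus $e^u$ is the Fuglede--Kadison determinant $\Delta(T)$ \cite{FK}. As in Brown's work \cite{Brown}, $u$ is plurisubharmonic. Indeed, the limit is decreasing, and along a complex line $T=T_0+\lambda T_1$ one has
\[
\partial_\lambda\partial_{\bar\lambda}\,\tau(\log(T^*T+\delta))
=\delta\,\tau\bigl((T^*T+\delta)^{-1}T_1^*(TT^*+\delta)^{-1}T_1\bigr)\ge0 .
\]
Also $u\le\log\|T\|$. On $\HH^2$ we have $\Im T\ge\min(\Im z,\Im w)>0$, so $g=\tau(\log T)$ is holomorphic there. The identity $\Delta(e^S)=|e^{\tau(S)}|$ gives $u=\Re g$. Let $Q_n$ be given by Lemma \ref{stable}, and let $N\le4n$ be its degree.

We pass to matrices as in \cite{BB}. By Hurwitz's theorem the top homogeneous part $Q_n^{\rm top}$ is stable. By homogeneity it does not vanish at real points whose two coordinates have the same strict sign. Real stable polynomials have no zeros in $\HH^2\cup(-\HH)^2$, so (D) applies to the polynomial
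\[
h(w,t,s)=s^NQ_n\Bigl(\frac{w+t}s,\frac ws\Bigr)\Big/Q_n^{\rm top}(1,1).
\]
Write $h=\det(wI+tA_n+sB_n)$. An eigenvalue $\lambda$ of $A_n$ satisfies $Q_n^{\rm top}(1-\lambda,-\lambda)=0$, so $0\le A_n\le1$. Since $T(w+t,w)=B+tA+w$, logarithmic differentiation in $w$ yields
\begin{equation}\label{resolvent}
\frac1n\tr(B_n+tA_n+w)^{-1}\to\tau\bigl((B+tA+w)^{-1}\bigr)\qquad(t\in\R,\ w\in\HH).
\end{equation}

It remains to remove the eigenvalues of $B_n$ that escape to infinity. The eigenvalue counting measure of $B_n$, divided by $n$, has mass at most $4$. By \eqref{resolvent} with $t=0$, it converges vaguely to the distribution of $B$. Put $R=\|B\|+1$, and let $E$ be the spectral projection of $B_n$ for $[-R,R]$. Then $E$ has rank $n+o(n)$, and there are $R_n\to\infty$ such that only $o(n)$ eigenvalues satisfy $R<|\lambda|\le R_n$.

Fix $t,w$ and put $S=B_n+tA_n+w$. Both $S^{-1}$ and $S^{-1}B_n=I-S^{-1}(tA_n+w)$ are bounded uniformly in $n$. Hence $S^{-1}$ has norm $O(1/R_n)$ on the spectral subspace of $B_n$ where $|\lambda|>R_n$. As $N\le4n$, the trace norm of $S^{-1}(I-E)$ is $o(n)$.

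Let $G$ be the inverse of $ESE$ on the range of $E$, extended by zero. Then $\|G\|\le1/\Im w$ and $SG=E+t(I-E)A_nG$. Therefore
\[
G-S^{-1}=S^{-1}(I-E)(tA_nG-I)
\]
has trace $o(n)$. So \eqref{resolvent} also holds for the compressions $A_n',B_n'$ of $A_n,B_n$ to the range of $E$. These are uniformly bounded real symmetric matrices of size $n+o(n)$. Consequently the distribution of $B_n'+tA_n'$ converges weakly to that of $B+tA$ for every $t$. The moments of $xA_n'+yB_n'$ are homogeneous polynomials in $(x,y)$, so their convergence for $y=1$ implies convergence for all $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{reduction}, let $A,B$ belong to a tracial algebra $\M$. The real linear map $X\mapsto\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ preserves $p$-norms when $M_2(\M)$ has the normalized trace. So we may take $A,B$ self-adjoint. By Theorem \ref{pair}, $F_{A,B}$ is a pointwise limit of functions $N_n^{-1}\tr|x_1A_n+x_2B_n|^p$. These belong to $\mathcal C_p(\R)$ by (A).
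\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

The case $p=2$ is trivial, so let $p=2q$ with $q\in\{2,3\}$. As in the treatment of real planes of $\Sp_4$ in \cite{H1}, we solve a moment problem by an identity involving a square and a commutator term. For $q=3$ the commutator term has no fixed sign, and the main task is to show that it is nonnegative on sufficiently many test polynomials.

A \emph{form of bidegree $(j,k)$} is a polynomial in $w,\bar w$, where $w\in\C^2$, that is homogeneous of degree $j$ in $w$ and of degree $k$ in $\bar w$. Its zeros are regarded as points of $\C\PP^1$. A \emph{circle} is the zero set of $|x|^2-|y|^2$ for two independent linear forms $x,y$.

The first lemma is closely related to the separability criterion for symmetric states of two and three qubits \cite{ESBL}.

\begin{lem}\label{zeros}
Let $P\ge0$ be a nonzero form of bidegree $(q,q)$. If $q=2$, its zeros lie on a circle. If $q=3$, then either it has at most five zeros, or all its zeros but at most one lie on a circle.
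\end{lem}

\begin{proof}
Treating $w$ and $\bar w$ as independent variables, each form defines a curve in $\C\PP^1\times\C\PP^1$. Conjugation permutes the irreducible factors of $P$. Hence, up to a positive constant,
\[
P=\prod_j|g_j|^2\prod_kr_k,
\]
where the $g_j$ are irreducible, and the $r_k$ are pairwise nonproportional irreducible real-valued forms of bidegrees $(d_k,d_k)$. Moreover $\prod_kr_k\ge0$.

Every zero of $r_k$ is a singular point of its curve. Otherwise $r_k$ would change sign across an arc, on which the other $r_l$ have only finitely many zeros. The curve is irreducible of arithmetic genus $(d_k-1)^2$, so $r_k$ has at most $(d_k-1)^2$ zeros.

If some $g_j$ has bidegree $(1,1)$, its zeros lie on a circle. The remaining factor of $P$ is a constant if $q=2$. If $q=3$, it is a nonzero semidefinite Hermitian form, and has at most one zero.

If some $g_j$ has bidegree $(2,1)$ or $(1,2)$, then $q=3$ and $P$ is a multiple of $|g_j|^2$. The distinct irreducible curves of $g_j$ and $\bar g_j$ have intersection number $2\cdot2+1\cdot1=5$, so there are at most five zeros.

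Otherwise every $g_j$ has bidegree $(1,0)$ or $(0,1)$, and has one zero. Then $P$ has at most two zeros if $q=2$, and at most four if $q=3$.
\end{proof}

For linear forms $x=x_1w_1+x_2w_2$ and $y=y_1w_1+y_2w_2$, put $[x,y]=x_1y_2-x_2y_1$. Define a sesquilinear form $\Omega$ on forms of bidegree $(1,1)$ by
\[
\Omega(x\bar y,u\bar v)=[x,v]\,\overline{[u,y]}.
\]
A linear change of coordinates multiplies $\Omega$ by a positive constant. For $k=\sum k_{ij}w_i\bar w_j$ we have
\[
\Omega(k):=\Omega(k,k)=|k_{12}|^2+|k_{21}|^2-2\Re(k_{11}\overline{k_{22}}).
\]
For $n\in\C^2$, let $\partial_n=n_1\partial/\partial w_1+n_2\partial/\partial w_2$. Call a nonzero form $h$ of bidegree $(2,1)$ \emph{good} if $\Omega(\partial_nh)\ge0$ for all $n$.

\begin{lem}\label{five}
Any five points of $\C\PP^1$ are zeros of a good form.
\end{lem}

\begin{proof}
The good forms of norm one are a compact set, so it suffices to treat a dense set of $5$-tuples. The forms of bidegree $(2,1)$ make up a six-dimensional space, whose dual is spanned by point evaluations. By real analyticity, the five evaluations are independent for a dense set of $5$-tuples. For such a tuple, let $h$ be the nonzero form vanishing on it, which is unique up to a scalar.

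By continuity we need only consider $n$ with $h(n)\ne0$. Choose coordinates with $n=(1,0)$, and scale $h$ so that $h(n)=1$. The five points are then $(z_j,1)$. A translation in $z$ removes the $z^2$ term from $h(z,1)$, so we may write
\[
h(z,1)=z^2\bar z+\alpha|z|^2+dz+e\bar z+f.
\]
Then $\partial_nh=2|w_1|^2+\alpha w_2\bar w_1+d|w_2|^2$, and
\[
\Omega(\partial_nh)=|\alpha|^2-4\Re d .
\]

Put $s=|z|^2$. By the uniqueness of $h$, the functions $1,z,\bar z,s,z^2$ are independent on $Z=\{z_1,\dots,z_5\}$. Taking conjugates, $1,z,\bar z,s,\bar z^2$ is a basis of $\C^Z$. On $Z$ we have
\begin{align*}
sz&=-\alpha s-dz-e\bar z-f,&
s\bar z&=-\bar\alpha s-\bar d\bar z-\bar ez-\bar f,\\
s^2&=-\alpha\,s\bar z-ds-e\bar z^2-f\bar z,&
s\bar z^2&=-\bar\alpha\,s\bar z-\bar d\bar z^2-\bar es-\bar f\bar z .
\end{align*}
The second row is the first multiplied by $\bar z$. Substituting for $s\bar z$, we see that multiplication by $s$ has diagonal entries
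\[
0,\quad-d,\quad-\bar d,\quad|\alpha|^2-d,\quad-\bar d
\]
in this basis. Its eigenvalues are the numbers $|z_j|^2$. Taking the trace gives
\[
\Omega(\partial_nh)=\sum_{j=1}^5|z_j|^2\ge0.\qedhere
\]
\end{proof}

Now fix elements $A,B$ of a tracial algebra. To a linear form $x=x_1w_1+x_2w_2$ attach the operator $X=x_1A+x_2B$, and likewise for other letters. Define a linear functional $L$ on forms of bidegree $(q,q)$ by
\[
L\Bigl(\prod_{j=1}^qx^{(j)}\overline{y^{(j)}}\Bigr)
=\frac1{q!^2}\sum_{\sigma,\pi}\tau\bigl(Y^{(\pi1)*}X^{(\sigma1)}\cdots Y^{(\pi q)*}X^{(\sigma q)}\bigr),
\]
where $\sigma,\pi$ run over the permutations of $\{1,\dots,q\}$. It is real on real-valued forms, and
\begin{equation}\label{Lnorm}
L(|x|^{2q})=\|X\|_{2q}^{2q}.
\end{equation}

\begin{lem}\label{square}
If $q=2$ and $h=|x|^2-|y|^2$, or if $q=3$ and $h$ is good, then $L(|h|^2)\ge0$.
\end{lem}

\begin{proof}
For $q=2$, expanding gives
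\[
L(|h|^2)=\tfrac12\|X^*X-Y^*Y\|_2^2+\tfrac12\|XX^*-YY^*\|_2^2 .
\]

Let $q=3$. Let $\Theta$ be the linear map on forms of bidegree $(2,1)$ with $\Theta(x^2\bar y)=XY^*X$, and put $D(X)=AX^*B-BX^*A$. The Hermitian form $(x,u)\mapsto\tau(D(U)D(X)^*)$ is positive semidefinite. So there are vectors $n,n'\in\C^2$ with
\[
\tau(D(U)D(X)^*)=x(n)\overline{u(n)}+x(n')\overline{u(n')}.
\]
We claim that for all $h,k$ of bidegree $(2,1)$,
\begin{equation}\label{identity}
L(h\bar k)=\tau(\Theta(k)^*\Theta(h))+\tfrac1{12}\bigl(\Omega(\partial_nh,\partial_nk)+\Omega(\partial_{n'}h,\partial_{n'}k)\bigr).
\end{equation}
Taking $k=h$ then proves the lemma.

By sesquilinearity it suffices to check \eqref{identity} for $h=x^2\bar y$ and $k=u^2\bar v$. Up to cyclic rotation, $Y^*$ has three possible positions relative to $V$. Hence $L(h\bar k)=(T_0+T_1+T_2)/3$, where
\begin{gather*}
T_0=\tau(U^*VU^*XY^*X)=\tau(\Theta(k)^*\Theta(h)),\\
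T_1=\tau(Y^*VU^*XU^*X),\qquad T_2=\tau(U^*VY^*XU^*X).
\end{gather*}
By cyclicity,
\begin{align*}
T_1+T_2-2T_0&=\tau\bigl((XU^*V-VU^*X)(UX^*Y-YX^*U)^*\bigr)\\
&=[x,v]\,\overline{[u,y]}\;\tau(D(U)D(X)^*).
\end{align*}
Since $\partial_nh=2x(n)\,x\bar y$ and $\partial_nk=2u(n)\,u\bar v$, this is \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{reduction} and \eqref{Lnorm}, it suffices to represent $L$ by a positive measure on the unit sphere of $\C^2$. The functionals on real-valued forms of bidegree $(q,q)$ that have such a representation make up a closed convex cone $\mathcal K$. Its dual is the cone of nonnegative forms. Integration $L_0$ against the uniform measure is strictly positive on nonzero nonnegative forms, so it is an interior point of $\mathcal K$.

Suppose that $L\notin\mathcal K$. Then $L+tL_0$ lies on the boundary of $\mathcal K$ for some $t>0$. It is represented by a measure $\mu$, and it annihilates a nonzero form $P\ge0$. Thus $\mu$ is supported on the zeros of $P$.

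There is a nonzero form $h$ as in Lemma \ref{square} that vanishes at all these zeros. For $q=2$ this is Lemma \ref{zeros}. For $q=3$ and at most five zeros, it is Lemma \ref{five}. In the remaining case, apply Lemma \ref{five} to four points of the circle and the exceptional zero, if there is one. The resulting $h$ vanishes on the whole circle: in coordinates in which the circle is $\R\PP^1$, it restricts to a binary cubic with four zeros. Now
\[
0=\int|h|^2\,d\mu=L(|h|^2)+tL_0(|h|^2)>0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{neg}}

\begin{proof}[Proof of {\rm(i)} for even integers]
Let $p=2q$ with $q\ge4$, and let $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The squared singular values of $I+zJ$ are $\lambda^{\pm1}$, where $\lambda+\lambda^{-1}=2+|z|^2$. The expansion of the Chebyshev polynomial gives
\[
\|I+zJ\|_p^p=\lambda^q+\lambda^{-q}=\sum_{k=0}^q\frac{2q}{q+k}\binom{q+k}{2k}|z|^{2k}.
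\]
Suppose that this equals $\int|f+zg|^{2q}$ for all $z\in\C$. Comparing the coefficients of $z^k\bar z^k$, we find
\[
m_k:=\int|f|^{2q-2k}|g|^{2k}=2\binom{2k}k^{-1}\prod_{j=0}^{k-1}\frac{q+j}{q-j}\qquad(0\le k\le q).
\]
The matrix $H=(m_{i+j})_{i,j=0}^2$ is the Gram matrix of the functions $|f|^{q-2i}|g|^{2i}$, so it is positive semidefinite. However,
\[
m_0m_2-m_1^2=\frac{5-q}{3(q-1)}
\]
is negative for $q\ge6$. For $q=5$ we have $(m_0,\dots,m_4)=(2,1,\frac12,\frac7{20},\frac25)$ and $\det H=-\frac1{50}$. For $q=4$ we have $(m_0,\dots,m_4)=(2,1,\frac59,\frac12,1)$ and $\det H=-\frac7{1458}$.
\end{proof}

\begin{proof}[Proof of {\rm(i)} when $p$ is not an even integer]
We use a local version of the Fourier criterion for embedding into $L_p$; compare Koldobsky \cite{Kol}. Let
\[
F(z)=\left\|\begin{pmatrix}1+z&z\\z&z\end{pmatrix}\right\|_p^p.
\]
The singular values satisfy $\sigma_1\sigma_2=|z|$ and $\sigma_1^2+\sigma_2^2=1+2\Re z+4|z|^2$. Near $0$, the larger one is real analytic and equals $1+\Re z+O(|z|^2)$. Hence
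\[
F(z)=\sigma_1^p+|z|^p-p|z|^p\Re z+O(|z|^{p+2})\qquad(z\to0).
\]
Let $k$ be the largest integer below $p+2$, and choose $r$ with $\max(k,p+1)<r<p+2$. Let $T$ be the Taylor polynomial of $\sigma_1^p$ of degree $k$. Then
\begin{equation}\label{expansion}
\bigl|F(z)-T(z)-|z|^p+p|z|^p\Re z\bigr|\le C|z|^r\qquad\text{for all }z\in\C,
\end{equation}
since each term on the left is also $O(|z|^r)$ at infinity.

Away from the origin, the Fourier transform of $|z|^p$ on $\C=\R^2$ is $c|\xi|^{-p-2}$ with $c$ real. Here $c\ne0$, because $|z|^p$ is not a polynomial. For a nonzero $\phi\ge0$ in $C_c^\infty(\C)$, define the real function $\psi$ by $\widehat\psi=c^{-1}|\xi|^{p+2}\widehat\phi$. Then
\begin{equation}\label{psi}
\int|\psi(z)|(1+|z|)^r\,dz<\infty,\qquad\int|z-w|^p\psi(z)\,dz=\phi(w),
\end{equation}
and $\psi$ annihilates polynomials of degree at most $k$. To see this, split $\phi$ and $\psi$ into smooth dyadic pieces with frequencies $|\xi|\approx2^j$. The assertions hold for each piece. The weighted integral of the $j$th piece of $\psi$ is $O(2^{j(p+2-r)})$ as $j\to-\infty$ and decays rapidly as $j\to+\infty$, so we may sum.

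Suppose that $F(z)=\int_0^1|f+zg|^p$ for all $z$. By \eqref{psi} and Fubini's theorem, for $\eps>0$,
\[
\int F(\eps z)\psi(z)\,dz=\int_{\{g\ne0\}}\eps^p|g|^p\,\phi\Bigl(-\frac f{\eps g}\Bigr)\ge0.
\]
Put $\Psi(w)=\int|z-w|^p(z-w)\psi(z)\,dz$. By \eqref{expansion}, the left side above equals
\[
\eps^p\phi(0)-p\,\eps^{p+1}\Re\Psi(0)+O(\eps^r).
\]
Thus $\phi(0)=0$ implies $\Re\Psi(0)\le0$. Apply this to the functions $z\mapsto\phi(w+e^{i\theta}z)$. Whenever $\phi(w)=0$, we get $\Re(e^{-i\theta}\Psi(w))\le0$ for all $\theta$, and so $\Psi(w)=0$. Therefore $\Psi$ has compact support. But $\Psi$ is $C^1$, and by \eqref{psi},
\[
\partial_w\Psi=-(1+p/2)\phi.
\]
Integrating over $\C$ gives $\int\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use the equality case of Clarkson's inequality \cite{Lam}. For $p\ne2$ and $a,b\in\C$, the quantity $|a+b|^p+|a-b|^p-2|a|^p-2|b|^p$ has the sign of $p-2$, unless $ab=0$, when it vanishes. If $R$ is a real symmetric $2\times2$ matrix with eigenvalues $1$ and $-1$, then $X=I+R$ and $Y=I-R$ satisfy
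\[
\|X+Y\|_p^p+\|X-Y\|_p^p=2\|X\|_p^p+2\|Y\|_p^p.
\]
Their images under an isometric embedding must therefore have product zero. Let $f_0,f_1,f_2$ be the images of $I$, $R_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $R_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Taking $R=R_1$, $R_2$ and $(R_1+R_2)/\sqrt2$ gives $f_0^2=f_1^2=f_2^2=\frac12(f_1+f_2)^2$. Hence $f_1f_2=0$ and $f_0=0$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{triple}}

By \cite{JNVWY} and \cite[Section 3]{DP}, some tracial algebra $(\mathcal N,\tau_{\mathcal N})$ contains finitely many partitions of unity into projections, such that the traces of pairwise products cannot be approximated using partitions of unity in matrix algebras. List these projections as $p_2,\dots,p_m$, and put $p_1=1$. Then no projections $q_1,\dots,q_m$ in a tracial ultraproduct of matrix algebras satisfy
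\begin{equation}\label{forbidden}
\tau(q_iq_j)=\tau_{\mathcal N}(p_ip_j)\qquad(1\le i,j\le m).
\end{equation}
Indeed, these equalities would make the $q_i$ into partitions of unity, and partitions of unity lift to matrices.

Put $r=m+1$ and let $\M=M_{m+2}(\mathcal N)$, with normalized trace and indices $0,\dots,r$. Let $A=\operatorname{diag}(0,1,\dots,r)$ and $B=A^2$. Let $C$ be the self-adjoint matrix with zero diagonal whose other entries are
\begin{itemize}
\item $1$ in position $(i,j)$, for distinct $i,j\ge1$;
\item $p_i$ in positions $(0,i)$ and $(i,0)$, for $1\le i\le m$;
\item $0$ in positions $(0,r)$ and $(r,0)$.
\end{itemize}
Suppose that $(A,B,C)$ has a linear matrix model. It defines self-adjoint $A',B',C'$ in a tracial ultraproduct, whose real linear combinations have the same distributions as those of $A,B,C$. We shall construct projections satisfying \eqref{forbidden}.

The number $3\tau(A^2B)$ is a coefficient of $\tau((xA+yB)^3)$, so it is the same for both triples. Hence $\|B'-A'^2\|_2=\|B-A^2\|_2=0$. Let $E_i$ and $E_i'$ be the spectral projections of $A$ and $A'$ at $i$; each has trace $1/(m+2)$. Put $C_{ij}=E_iCE_j$ and $C_{ij}'=E_i'C'E_j'$.

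For a real polynomial $g$ of degree at most two with no zeros in $\{0,\dots,r\}$, let
\[
\Phi_k(g)=\tau\bigl((g(A)^{-1}C)^k\bigr)
=\sum_{i_1,\dots,i_k}\frac{\tau(C_{i_1i_2}\cdots C_{i_ki_1})}{g(i_1)\cdots g(i_k)}.
\]
These numbers are the same for both triples. If $g(A)>0$, then $(-1)^{k-1}\Phi_k(g)/k$ is the $k$th Taylor coefficient of $z\mapsto\tau(\log(g(A)+zC))$, and $g(A)+zC$ is a linear combination of $1,A,B,C$. The general case follows because $\Phi_k$ is rational in the coefficients of $g$. We use $g_{ij}(x)=(x-i)(x-j)+\eps$ and let $\eps\to0$.

First, $\eps^2\Phi_2(g_{ii})\to\tau(C_{ii}^2)=0$, so $C_{ii}'=0$. Next, for $i\ne j$,
\[
\eps^{2k}\Phi_{2k}(g_{ij})\to2\tau((C_{ij}C_{ji})^k).
\]
Thus $C_{ij}'C_{ji}'$ is a projection with the same trace as $C_{ij}C_{ji}$. It equals $E_i'$ if $i,j\ge1$ or $\{i,j\}=\{0,1\}$. Also $C_{0r}'=0$.

Put $t_{ijk}=\Re\tau(C_{ij}C_{jk}C_{ki})$, and define $t'_{ijk}$ likewise. These numbers are symmetric in the indices, and vanish unless the indices are distinct. We have
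\[
\eps\,\Phi_3(g_{rr})\to3\sum_{\substack{1\le i,j\le m\\i\ne j}}\frac{t_{rij}}{(r-i)^2(r-j)^2},
\]
and the same formula holds with $t'$. In this sum $t'_{rij}\le1/(m+2)=t_{rij}$, so equality holds in every term. Hence $C_{ri}'C_{ij}'C_{jr}'=E_r'$, that is,
\begin{equation}\label{flat}
C_{ij}'=C_{ir}'C_{rj}'\qquad(1\le i,j\le m,\ i\ne j).
\end{equation}
In particular $t'_{ijk}=t_{ijk}$ whenever $i,j,k\ge1$. For distinct $1\le i,j\le m$,
\[
\eps^2\Phi_3(g_{ij})\to6\sum_{k\ne i,j}\frac{t_{ijk}}{(k-i)(k-j)}.
\]
Comparing the two triples now gives $t'_{0ij}=t_{0ij}=\tau_{\mathcal N}(p_ip_j)/(m+2)$.

The corner of the ultraproduct cut out by $E_0'$ is again a tracial ultraproduct of matrix algebras. Let $\tau_0$ be its normalized trace, and consider its elements
\[
v_i=C_{0i}'C_{ir}'C_{r1}'C_{10}'\qquad(1\le i\le m).
\]
Then $v_1=E_0'$, and $q_i:=v_iv_i^*=C_{0i}'C_{i0}'$ is a projection. For $i\ne j$, \eqref{flat} gives $v_iv_j^*=C_{0i}'C_{ij}'C_{j0}'$. Therefore
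\[
\Re\tau_0(v_iv_j^*)=\tau_{\mathcal N}(p_ip_j)\qquad\text{for all }i,j.
\]
Taking $j=1$ and $j=i$ shows that $\Re\tau_0(v_i)=\tau_0(q_i)$. Since $q_iv_i=v_i$,
\[
\tau_0(|v_i-q_i|^2)=2\tau_0(q_i)-2\Re\tau_0(v_i)=0.
\]
So $v_i=q_i$, and these projections satisfy \eqref{forbidden}. This contradiction proves the theorem.\qed

\section{Discussion}\label{discussion}

\subsection{One embedding for all exponents}

In a tracial algebra, the real embedding can be chosen independently of $p$ up to scaling, as it is for matrices in \cite{H2}.

\begin{cor}
For self-adjoint elements $A,B$ of a tracial algebra, there is a positive measure $\mu$ on $\R^2\setminus\{0\}$ such that
\[
\|xA+yB\|_p^p=p(p+1)\int|xa+yb|^p\,d\mu(a,b)\qquad(p>0,\ x,y\in\R).
\]
\end{cor}

\begin{proof}
Take a linear matrix model and put $\mu_n=\mu_{A_n,B_n}/N_n$. For each $p>0$, the integrals $\int(|a|^p+|b|^p)\,d\mu_n$ are bounded in $n$ by (A). So a subsequence converges vaguely on $\R^2\setminus\{0\}$ to a measure $\mu$. The bounds for the exponents $p/2$ and $2p$ give uniform integrability at $0$ and at infinity. We may therefore pass to the limit in (A).
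\end{proof}

\subsection{Trace inequalities}

Theorem \ref{pair} transfers from matrices to tracial algebras every inequality that depends continuously on the spectral distributions of real combinations of two self-adjoint operators. Applied to $A$, $B$ and $A+B$, it gives another proof of the Horn inequalities of \cite{BCDLT}.

The construction also keeps the first operator positive: if $0\le A\le1$, then $0\le A_n'\le1$. Pointwise limits of completely monotone functions are completely monotone. Stahl's theorem \cite{Stahl} thus implies that $t\mapsto\tau(e^{B-tA})$ is completely monotone whenever $A\ge0$ and $B=B^*$, which recovers the extension of that theorem in \cite{PRT}.

\subsection{Further questions}

Theorem \ref{triple} concerns whole spectral distributions, which carry more information than a single norm. It leaves the following open.

\begin{ques}
For which $p$ is there a three-dimensional real subspace of some $L_p(\M)$ that is not finitely representable in $\Sp_p$?
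\end{ques}

The proof of Theorem \ref{neg}(i) does not measure how far complex planes can be from commutative.

\begin{ques}
For $p\notin\{2,4,6\}$, what is the least distortion with which every complex plane of $\Sp_p$ embeds complex linearly into $L_p(\C)$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. 258 (2010), 1579--1627.

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{Multivariate P\'olya--Schur classification problems in the Weyl algebra}, Proc. Lond. Math. Soc. 101 (2010), 73--104.

\bibitem{Brown} L. G. Brown, \emph{Lidskii's theorem in the type II case}, in Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, 1986, 1--35.

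\bibitem{CD} B. Collins and K. Dykema, \emph{A linearization of Connes' embedding problem}, New York J. Math. 14 (2008), 617--641.

\bibitem{DS} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. 79 (1995), 487--513.

\bibitem{DP} K. Dykema and V. Paulsen, \emph{Synchronous correlation matrices and Connes' embedding conjecture}, J. Math. Phys. 57 (2016); arXiv:1503.07207.

\bibitem{ESBL} K. Eckert, J. Schliemann, D. Bru\ss{} and M. Lewenstein, \emph{Quantum correlations in systems of indistinguishable particles}, Ann. Physics 299 (2002), 88--127.

\bibitem{FK} B. Fuglede and R. V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. 55 (1952), 520--530.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010), 2125--2165.

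\bibitem{Hanner} O. Hanner, \emph{On the uniform convexity of $L^p$ and $l^p$}, Ark. Mat. 3 (1956), 239--244.

\bibitem{H1} O. Hein\"avaara, \emph{Planes in Schatten-$3$}, arXiv:2207.12812.

\bibitem{H2} O. Hein\"avaara, \emph{Tracial joint spectral measures}, Invent. Math. (2025); arXiv:2310.03227, whose numbering we follow.

\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.

\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{Kol} A. Koldobsky, \emph{Generalized L\'evy representation of norms and isometric embeddings into $L_p$-spaces}, Ann. Inst. H. Poincar\'e Probab. Statist. 28 (1992), 335--353.

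\bibitem{KM} R. Kumar and R. Meka, \emph{A non-commutative binomial theorem, extensions, and applications}, arXiv:2611.33774.

\bibitem{Lam} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. 8 (1958), 459--466.

\bibitem{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005), 2495--2499.

\bibitem{PRT} L. P\u{a}unescu, F. R\u{a}dulescu and A. Thom, \emph{The Bessis--Moussa--Villani conjecture in finite von Neumann algebras}, arXiv:2611.23122.

\bibitem{Stahl} H. R. Stahl, \emph{Proof of the BMV conjecture}, Acta Math. 211 (2013), 255--290.

\end{thebibliography}

\end{document}
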